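# The smallest eigenvalue of the lagged Gram matrix in long auto-regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitting an auto-regression with $p$ lags to $T$ observations requires inverting the Gram matrix of a $T\times p$ random Toeplitz design. Its largest eigenvalue has been studied closely, but much less is known about the smallest one when $p/T\to c\in(0,1)$. Onatski and Kargin proved that for Gaussian white noise it tends to zero, without determining the rate. In this paper we find the rate and its exact constant:
$$\lambda_{\min}=\exp\Big\{-(1+o_P(1))\sqrt{\tfrac43\log\tfrac{1+2c}{1-c}\cdot\log T}\Big\}.$$
This holds for every linear process with summable coefficients, a non-vanishing spectral density and innovations with more than two moments. For the rectangular circulant design with independent entries, the constant under the square root is $2\log\frac{1+c}{1-c}$. The main difficulty is that the direction of the smallest eigenvalue adapts to the data, and an ordinary covering argument overcounts the possible directions. We cover them through the zeros of their transfer functions, and evaluate the resulting bound with Szegő's theory of orthogonal polynomials.

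## 1 Introduction

Auto-regressions with many lags are a standard tool for spectral estimation and for prediction when the true order is unknown (see e.g. [3], [14]). Given a scalar time series $X_t$, least squares regresses $X_{t+1}$ on $\mathcal X_t=(X_t,\dots,X_{t-p+1})^\top$. The estimator and its standard errors involve the inverse of
$$\widehat\Gamma=\frac1T\sum_{t=1}^T\mathcal X_t\mathcal X_t^\top ,\tag{1}$$
so their analysis usually starts with a lower bound on $\lambda_{\min}(\widehat\Gamma)$.

For fixed $p$ such bounds follow from concentration. Zheng and Raskutti [17] obtain them for non-Gaussian noise in the following way. They expand the data in the independent innovations, truncate the expansion, and control the resulting Toeplitz-type coefficient matrices through the summability of the impulse response. The Hanson–Wright inequality then handles one direction at a time, and a covering argument handles all directions together.

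In this paper we study the regime $p/T\to c\in(0,1)$. Here a design with independent entries would have smallest eigenvalue close to $(1-\sqrt c)^2$. Onatski and Kargin [10] showed that $\lambda_{\min}(\widehat\Gamma)$ instead tends to zero, even for Gaussian white noise. Their results leave open how fast it does so, and in particular whether the decay is polynomial in $T$.

The scale of the answer has a simple heuristic explanation. A filter of length $cT$ can be concentrated on about $L$ Fourier frequencies, with leakage $e^{-L}$. For such a filter to annihilate the data up to $e^{-L}$, about $L$ Fourier coefficients must be exponentially small, which has probability $e^{-\Theta(L^2)}$. There are about $T$ places where this can happen, so $L\asymp\sqrt{\log T}$.

To prove this and find the constant, we pass from one direction to a covering. We use a truncated expansion, as in [17], to replace the innovations by Gaussian ones. In a single direction, we use a determinant bound for the extreme lower tail of the quadratic form. The paper makes three contributions:

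- We determine the first-order asymptotics of $\log\lambda_{\min}(\widehat\Gamma)$ for all $c\in(0,1)$. The limit depends neither on the innovation law nor on the spectral density.
- We do the same for the rectangular circulant design, and find a different constant.
- We prove matching upper and lower small-ball estimates for the smallest singular value of a rectangular Hankel matrix, in the range of parameters needed above.

### 1.1 Related Work

Berk [3] controls the inverse of the lagged Gram matrix when $p^3/T\to0$. Basu and Michailidis [2] prove restricted eigenvalue conditions for Gaussian vector auto-regressions, and [17] treats sub-Gaussian noise with a fixed number of lags. These arguments compare $\widehat\Gamma$ with its expectation, which is not possible when $p\asymp T$.

At the top of the spectrum, Meckes [7] found the order of the norm of a random Toeplitz matrix, and Sen and Virág [13] found the constant. Onatski [9] treats rectangular matrices, and Xiao and Wu [16] treat sample autocovariance matrices. Inverses and condition numbers of square Toeplitz and circulant matrices are studied in [11], [6] and [1].

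The closest work is [10], and we compare with it in Section 3.3. The use of a filter concentrated where the periodogram is small goes back to that paper. We also use circulant embedding [5], Lindeberg replacement with a smoothed maximum [4], and classical results on orthogonal polynomials [15].

### 1.2 Organization of the Paper

Section 2 describes the model and its frequency representation. Section 3 states the results. Section 4 presents four key lemmas and derives the theorems from them. The lemmas are proved in the appendices.

### 1.3 Notation

We write $\mathbb T$ for the unit circle, and $\int$ without limits for integration over $\mathbb T$ against $d\theta/2\pi$. The space $\mathcal P_q$ consists of polynomials of degree at most $q$, identified with their coefficient vectors. Thus $\|v\|^2=\int|v|^2$ and $\max_{\mathbb T}|v|^2\le(q+1)\|v\|^2$. For a weight $w\ge0$ and real functions $V,W$ on $\mathbb T$, set
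$$D_n(w)=\det(\hat w_{j-k})_{0\le j,k<n},\qquad \mathcal E(V,W)=\operatorname{Re}\sum_{k\ge1}k\,\hat V_k\overline{\hat W_k},\qquad \mathcal E(V)=\mathcal E(V,V).$$
The determinant $D_n$ is increasing in $w$. Constants $C$ may change between lines and do not depend on the growing parameters. For $\vartheta\in\{2,3\}$ define
$$\kappa_\vartheta(c)=\frac4\vartheta\log\Big(1+\frac{\vartheta c}{1-c}\Big),\qquad\text{so that}\qquad \kappa_3(c)=\frac43\log\frac{1+2c}{1-c},\quad \kappa_2(c)=2\log\frac{1+c}{1-c}.$$

## 2 Problem Setup

### 2.1 Linear process

We consider $X_t=\sum_{j\ge0}\psi_j\epsilon_{t-j}$, with real coefficients and innovations, under two assumptions.

**Assumption 2.1 (Innovations).** The $\epsilon_t$ are independent, with mean $0$, variance $1$ and $\sup_t\mathbb E|\epsilon_t|^\gamma<\infty$ for some $\gamma\in(2,3]$.

**Assumption 2.2 (Dependence).** $\sum_j|\psi_j|<\infty$, and $\psi(z)=\sum_j\psi_jz^j$ has no zero on $\mathbb T$.

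These cover white noise and every stable scalar auto-regression with sub-Gaussian noise. The *Toeplitz design* gives the matrix $\widehat\Gamma$ in (1). The *circulant design* gives the matrix $\widehat\Gamma^\circ$, defined by (1) with $X_t=\epsilon_t$ and time indices read modulo $T$.

### 2.2 Frequency representation

For a sequence $x$ let $H(x)=(x_{t+k})_{0\le t<n,\ 0\le k\le q}$. After reversing the columns and relabelling time, both designs have this form with $n=T$ and $q=p-1$.

For $a\in[0,1)$ let $\mathcal S_M(a)\subset\ell^2(\mathbb Z_M)$ be spanned by the functions $k\mapsto e^{2\pi ikt/M}$ with integer $0\le t\le aM$. Put $\mathcal S_M(\infty)=\ell^2(\mathbb Z_M)$. For $d\in\mathbb C^{\mathbb Z_M}$ define
$$\sigma_M(d;a,b)=\min_{f\in\mathcal S_M(a),\,\|f\|=1}\ \max_{g\in\mathcal S_M(b),\,\|g\|=1}\Big|\sum_k d_kf(k)g(k)\Big|.$$
This quantity is unchanged by translations of $d$.

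Let $x_t=M^{-1/2}\sum_kd_ke^{2\pi ikt/M}$, $q=\lfloor aM\rfloor$ and $n=\lfloor bM\rfloor+1$, with $n=M$ if $b=\infty$. For $v\in\mathcal P_q$ and $f(k)=v(e^{2\pi ik/M})$, Parseval's identity gives
$$\|f\|=\sqrt M\|v\|,\qquad \max_{g\in\mathcal S_M(b),\,\|g\|=1}\Big|\sum_kd_kf(k)g(k)\Big|=\|H(x)v\|.\tag{2}$$
Hence $\sigma_M(d;a,b)=M^{-1/2}\sigma_{\min}(H(x))$. In the *circulant case* $b=\infty$ we have
$$\|H(x)v\|^2=\sum_k|d_k|^2|v(e^{2\pi ik/n})|^2.\tag{3}$$

## 3 Theoretical guarantee

### 3.1 Toeplitz design

**Theorem 3.1.** *Under Assumptions 2.1 and 2.2, if $p/T\to c\in(0,1)$, then*
$$\frac{-\log\lambda_{\min}(\widehat\Gamma)}{\sqrt{\log T}}\longrightarrow\sqrt{\frac43\log\frac{1+2c}{1-c}}\qquad\text{in probability.}$$

Thus $\|\widehat\Gamma^{-1}\|$ grows faster than every power of $\log T$ and more slowly than every power of $T$. The spectral density does not enter the limit, because a bounded change of scale is invisible at this order.

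**Remark 3.1.** Adding a lag can only decrease $\lambda_{\min}$, and $\lambda_{\min}\le T^{-1}\sum_tX_t^2=O_P(1)$. The theorem therefore extends to $c=0$ with limit $0$, and to $c=1$ with limit $\infty$.

### 3.2 Circulant design

**Theorem 3.2.** *Under Assumption 2.1, if $p/T\to c\in(0,1)$, then*
$$\frac{-\log\lambda_{\min}(\widehat\Gamma^\circ)}{\sqrt{\log T}}\longrightarrow\sqrt{2\log\frac{1+c}{1-c}}\qquad\text{in probability.}$$

**Remark 3.2.** Both constants are $4c+O(c^2)$ for small $c$, but $\kappa_3(c)<\kappa_2(c)$ for every $c\in(0,1)$. Approximating the Toeplitz design by a circulant one of the same shape therefore gives the wrong exponent.

### 3.3 Special case: Gaussian white noise

This is the setting of Onatski and Kargin [10]. For both designs they bound the smallest eigenvalue from above by a quantity that decays faster than any power of $\log T$ and more slowly than any power of $T$. For the circulant design they also give a lower bound that is polynomial in $T$.

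Theorems 3.1 and 3.2 close this gap for every $c\in(0,1)$, and show that the decay is not polynomial. For the Toeplitz design we are not aware of any earlier lower bound of the form $T^{-o(1)}$.

## 4 Proof Overview

We reduce to Gaussian innovations, and then to about $T$ small models, one for each narrow frequency band. The constants come from the small-ball probability in one small model.

### 4.1 Key Lemmas

The first two lemmas concern the regime
$$L\to\infty,\qquad n\asymp L^{5/4},\qquad q/n\to c'\in(0,1),\qquad m=n-q.\tag{4}$$
In this regime $L=o(n)$ and $n\sqrt L\log n=o(L^2)$.

**Lemma 4.1 (Small-ball upper bound).** *Assume (4).*

*(a) Let $x$ have Lebesgue density at most $e^{Cn}$ on $\mathbb R^{n+q}$ ($\beta=1$) or on $\mathbb C^{n+q}$ ($\beta=2$). Then*
$$\mathbb P\big(\|x\|\le n^2,\ \sigma_{\min}(H(x))^2\le e^{-L}\big)\le\exp\{-(\beta/2-o(1))L^2/\kappa_3(c')\}.$$

*(b) In the circulant case, let the $d_k$ be independent centered circular complex Gaussians with variances in $[1/C,C]$, and set $\beta=2$. Then*
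$$\mathbb P\big(\max_k|d_k|\le n,\ \sigma_{\min}(H(x))^2\le e^{-L}\big)\le\exp\{-(\beta/2-o(1))L^2/\kappa_2(c')\}.$$
*This holds with $\beta=1$ if some $d_k$ are real Gaussians, or occur in conjugate pairs.*

**Lemma 4.2 (Small-ball lower bound).** *Assume (4). For a suitable constant $C$, call a nonzero $v\in\mathcal P_q$ a witness if*
$$\|v\|\le n^C|v(1)|,\qquad\|H(x)v\|\le n^Ce^{-L/2}|v(1)|.$$

*(a) If $x\in\mathbb C^{n+q}$ has density at least $e^{-O(n)}$ on the unit ball, then a witness exists with probability at least $\exp\{-(1+o(1))L^2/\kappa_3(c')\}$.*

*(b) In the circulant case with $\beta=2$ as above, the same holds with $\kappa_2$ in place of $\kappa_3$.*

The next lemma is deterministic. Let $M=4N+1\le Q$, and call a set $J$ of $M$ consecutive integers a *band*. Regard $d\in\mathbb C^{\mathbb Z_Q}$ as a periodic function on $\mathbb Z$, and let $d^J\in\mathbb C^{\mathbb Z_M}$ agree with $d$ on $J$. Write $d_*=\max_k|d_k|$.

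**Lemma 4.3 (Localization in frequency).** *Fix $\eta>0$. Let $\eta<a<1-\eta$, and let either $b=\infty$ or $\eta<b<1-\eta$. The following hold for $N$ large.*

*(a) Suppose that for every $k$ some band $J\supset[k-N,k+N]$ satisfies $\sigma_M(d^J;a+\eta,b-\eta)\ge\sigma_0$, where $\sigma_0\le1$. Then*
$$M\sigma_Q(d;a,b)\ge\sigma_0-(2d_*+1)e^{-\eta N}.$$

*(b) Suppose that $J\supset[k_0-N,k_0+N]$, and that $F\in\mathcal S_M(a-\eta)$ has $F(k_0)=1$ and $\|F\|\le A\le e^{\eta N}/2$. If $|\sum_kd^J_kF(k)G(k)|\le\varepsilon\|G\|$ for all $G\in\mathcal S_M(b+\eta)$, then*
$$\sigma_Q(d;a,b)\le2M\varepsilon+4d_*Ae^{-\eta N}.$$

**Lemma 4.4 (Invariance).** *For either design, suppose that $-\log\lambda_{\min}/\sqrt{\log T}$ converges in probability to $\ell\in(0,\infty)$ when the innovations are standard Gaussian. Then the same holds under Assumption 2.1.*

### 4.2 Proof of Theorems 3.1 and 3.2

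By Lemma 4.4 we may take Gaussian innovations.

**Embedding.** For the Toeplitz design put $\vartheta=3$, $Q=4T$, $a=(p-1)/Q$ and $b=(T-1)/Q$. Consider the symmetric circulant matrix of size $Q$ with entries $\operatorname{Cov}(X_0,X_j)$, $0\le j\le Q/2$. Since the autocovariances are summable, its eigenvalues are $|\psi(e^{2\pi ik/Q})|^2+o(1)$, uniformly in $k$. They therefore lie in $[1/C,C]$ for large $T$.

Consequently the $T+p-1$ observations have the law of consecutive terms of $x_t=Q^{-1/2}\sum_kd_ke^{2\pi ikt/Q}$. Here $d_{-k}=\overline{d_k}$, and the $d_k$ with $0\le k\le Q/2$ are independent Gaussians with variances in $[1/C,C]$. They are real for $k=0,Q/2$ and circular complex otherwise.

For the circulant design the same description holds with $\vartheta=2$, $Q=T$, $a=(p-1)/Q$ and $b=\infty$. In both cases
$$\lambda_{\min}=(Q/T)\,\sigma_Q(d;a,b)^2,\qquad\mathbb P\big(d_*\le C\sqrt{\log T}\big)\to1.$$

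Write $\kappa=\kappa_\vartheta(c)$ and fix $\delta\in(0,1)$. In a model of size $M\to\infty$, let $c^+$ and $c^-$ be the limits of $q/n$ for the parameters $(a+\eta,b-\eta)$ and $(a-\eta,b+\eta)$. Choose $\eta$ so small that
$$\kappa_\vartheta(c^+)\le(1+\delta)\kappa,\qquad\kappa_\vartheta(c^-)\ge(1-\delta)\kappa.$$
For each choice of $L$ below we take $N=\lfloor L^{5/4}\rfloor$. Then (4) holds and $e^{-\eta N}\ll e^{-L}$.

Call a band *generic* if, modulo $Q$, it lies in $(0,Q/2)$ or in $(Q/2,Q)$. The entries of $d^J$ are then independent circular Gaussians. In the Toeplitz case $n+q<M$, and the discrete Fourier transform is unitary. So the $n+q$ entries of the local Hankel matrix form a circular Gaussian vector whose covariance has eigenvalues in $[1/C,C]$. For a band centered at $0$ or $Q/2$, the same holds with a real Gaussian vector, after translating the center to $0$. The density conditions of Lemmas 4.1 and 4.2 follow.

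**Lower bound on $\lambda_{\min}$.** Let $L=(1+\delta)\sqrt{\kappa\log T}$. Every interval $[k-N,k+N]$ lies in a generic band or in one of two special bands, which contain the integers within $2N$ of $0$ and of $Q/2$.

On the event $d_*\le C\sqrt{\log T}$, the size restrictions in Lemma 4.1 hold for every band. Apply that lemma with $\beta=2$ to at most $Q$ generic bands, and with $\beta=1$ to the two special bands. The probability that one of them has $\sigma_M(d^J;a+\eta,b-\eta)<M^{-1/2}e^{-L/2}$ is at most
$$Q\,T^{-(1+\delta)+o(1)}+2T^{-1/2+o(1)}+o(1)\to0.$$
By Lemma 4.3(a), $-\log\lambda_{\min}\le L+O(\log L)$ with probability tending to one.

**Upper bound on $\lambda_{\min}$.** Let $L=(1-\delta)\sqrt{\kappa\log T}$. There are at least $Q/(3M)$ disjoint bands in $(0,Q/2)$ centered at multiples $k_0$ of $M$, and their data are independent. By Lemma 4.2, each has a witness for the parameters $(a-\eta,b+\eta)$ with probability at least $T^{-(1-\delta)+o(1)}$. So with probability tending to one, some band has a witness $v$.

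Put $F(k)=v(e^{2\pi ik/M})/v(1)$. By (2), Lemma 4.3(b) applies with $A=L^{O(1)}$ and $\varepsilon=L^{O(1)}e^{-L/2}$. Hence $-\log\lambda_{\min}\ge L-O(\log L)$ with probability tending to one.

Since $\delta$ is arbitrary, both theorems follow. ∎

## 5 Conclusion

We have determined the first-order asymptotics of the logarithm of the smallest eigenvalue for rectangular Toeplitz and circulant designs with proportional dimensions. For the Toeplitz design the answer is the same for a broad class of linear processes.

Our results do not identify lower-order terms or a limit law. They also do not give the rate for square Toeplitz matrices, or cover vector-valued series. These would be natural next questions.

## Appendix A. Toeplitz determinants

Let $W$ be real and continuous on $\mathbb T$, and put $w=e^W$ and $\nu=\int w$. Let $\varphi_k$ be the orthonormal polynomials of $w$, let $\alpha_k$ be their Verblunsky coefficients, and set $h_k=-\log(1-|\alpha_{k-1}|^2)$ for $k\ge1$. We use the following results from [15, Chapters 1, 2 and 6].

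**(A1)** The Szegő recursion gives
$$\max_{\mathbb T}|\varphi_k|^2\le\nu^{-1}\prod_{j<k}\frac{1+|\alpha_j|}{1-|\alpha_j|}.$$

**(A2)** Szegő's theorem and the strong Szegő theorem give
$$\int W=\log\nu-\sum_{k\ge1}h_k,\qquad\mathcal E(W)=\sum_{k\ge1}kh_k,\qquad\log D_n(w)=n\int W+\sum_{k\ge1}\min(k,n)h_k.$$
In particular, $\log D_n(e^W)\le n\int W+\mathcal E(W)$.

**(A3)** The reversed polynomial $Y(z)=z^n\overline{\varphi_n(1/\bar z)}$ has no zeros in the closed unit disc, and $\int|Y|^2w=1$. The Bernstein–Szegő weight $|Y|^{-2}$ has the same moments as $w$ up to order $n$, and its $h_k$ vanish for $k>n$. So $V=-\log|Y|^2$ satisfies
$$\log D_n(w)=n\int V+\mathcal E(V).$$

We also need an elementary identity. Let $u=\text{const}+\sum_{j=1}^q\log|z-z_j|^2$ on $\mathbb T$, with $|z_j|<1$. Then $\hat u_k=-\sum_j\bar z_j^{\,k}/k$ for $k\ge1$. So for any real continuous $V$, extended harmonically to the disc,
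$$\sum_{j=1}^qV(z_j)=q\int V-2\mathcal E(V,u).\tag{5}$$

The constants $\kappa_\vartheta$ enter through the next lemma.

**Lemma A.1.** *Assume (4). Let $W$ be real and continuous, and let $v\in\mathcal P_q$ satisfy*
$$\int(1+|v|^2)e^{-W}\le n^C,\qquad\max_{\mathbb T}|v|^2\ge n^{-C}e^L.$$
*Then, uniformly in $W$ and $v$,*
$$m\int W+\vartheta\,\mathcal E(W)\ge(1-o(1))L^2/\kappa_\vartheta(c').$$

*Proof.* Let $\nu,\alpha_k,h_k$ belong to the weight $e^{-W}$, and put $A_k=\log\frac{1+|\alpha_{k-1}|}{1-|\alpha_{k-1}|}$. Expanding $v$ in the orthonormal polynomials and using (A1) gives
$$\sum_{k=1}^qA_k\ge L+\log\nu-O(\log n).$$
By (A2),
$$m\int W+\vartheta\mathcal E(W)=-m\log\nu+\sum_{k\ge1}(m+\vartheta k)h_k.$$

For $0<s<\xi$, the function $\alpha\mapsto s\log\frac{1+\alpha}{1-\alpha}+\xi\log(1-\alpha^2)$ is maximal at $\alpha=s/\xi$. Its maximum is at most $(s^2/\xi)(1+s^2/\xi^2)$.

Take $\kappa=\kappa_\vartheta(q/n)$, $s=2L/\kappa=o(m)$ and $\xi=m+\vartheta k$. Since $\sum_{k=1}^q(m+\vartheta k)^{-1}\le\kappa/4$, summing over $k\le q$ gives
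$$m\int W+\vartheta\mathcal E(W)\ge-(m-s)\log\nu+s\big(L-O(\log n)\big)-(1+o(1))s^2\kappa/4.$$
As $\log\nu\le C\log n$, the right side is at least $(1-o(1))L^2/\kappa$. ∎

## Appendix B. Proof of Lemma 4.1

### Part (a)

It suffices to bound the Lebesgue volume of the event. Factors $e^{O(n\log n)}$ are negligible. We write $H$ for $H(x)$.

**Step 1: regularizing the filter.** Take $x$ in the event, and $v\in\mathcal P_q$ with $\|v\|^2=e^L$ and $\|Hv\|\le1$. When $\beta=1$, take $v$ real.

Consider the $n^2$ circles of radii $1+jn^{-3}$, $1\le j\le n^2$, with $n^7$ equally spaced points on each. The constants $a\in[0,1]$ for which $|v+a|<n^{-10}$ at one of these points form a set of length at most $2/n$. Add to $v$ a constant outside this set. Now $\|Hv\|\le1+\|x\|\le2n^2$.

Since $v$ has fewer than $n$ zeros, one of the circles, of radius $r$, is at distance at least $n^{-3}/3$ from all of them. Replace $v(z)$ by $v(rz)$ and $x_t$ by $r^{-t}x_t$. This multiplies $(Hv)_t$ by $r^{-t}$, multiplies $\|v\|$ by a factor in $[1,e]$, and changes volumes by $e^{O(n)}$.

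Up to a unimodular constant we can now write
$$v(z)=\mu\prod_{j\in I}(z-z_j)\prod_{j\notin I}(1-\bar z_jz),\qquad\mu>0,\quad|z_j|\le1-n^{-4},\quad1\le j\le q.\tag{6}$$
Factors with $j\notin I$ and $z_j=0$ account for any missing degree. The logarithmic derivative of $v$ is at most $n^5$ on $\mathbb T$, so the bound at the grid points gives $|v|\ge n^{-11}$ on all of $\mathbb T$.

Also $\mu=\exp\int\log|v|$ lies in $[n^{-11},\|v\|]$, and we round it down to a power of two. After summing over $r$, it is enough to bound the volume of those $x$ with $\|x\|\le n^2$ that admit a polynomial (6) with
$$\|v\|\asymp e^{L/2},\qquad\min_{\mathbb T}|v|\ge n^{-12},\qquad\|Hv\|\le2n^2.$$

**Step 2: coarse classes.** Rounding at mesh $\delta$ will mean rounding real and imaginary parts toward zero to multiples of $\delta$. It commutes with conjugation. Let $z_j^\circ$ be $z_j$ rounded at mesh $n^{-7}$, and let $v^\circ$ be the corresponding polynomial (6).

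A *class* is specified by $\mu$, $I$ and $(z_j^\circ)$. When $\beta=1$ it also records which $z_j$ are real and how the others are paired by conjugation. There are $e^{O(n\log n)}$ classes, and we fix one.

Call a polynomial (6) *close* if it has this $\mu$ and $I$, and its parameters are within $4n^{-7}$ of the $z_j^\circ$. The modulus of a close polynomial is within a factor $2$ of $|v^\circ|$ on $\mathbb T$.

Let $u=\log|v^\circ|^2$, and let $Y$ and $V=-\log|Y|^2$ be given by (A3) for the weight $e^u$. From $\|Yv^\circ\|=1$ and $\min_{\mathbb T}|v^\circ|\ge n^{-13}$ we get
$$\|Y\|\le n^C,\qquad u\le V+\log(2n)\ \text{ on }\mathbb T,\qquad V\ge-C\log n\ \text{ on the closed disc.}\tag{7}$$

**Step 3: the precision needed for each zero.** Let $w$ be a close polynomial whose $j$th parameter is $z_j$, and let $w_j$ be $w$ with its $j$th factor removed. We claim that
$$\max\{\|Hw_j\|,\|H(zw_j)\|\}\le n^{C_0}(1+\|Hw\|)\,e^{V(z_j^\circ)/2}\tag{8}$$
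for a constant $C_0$.

Put $y_t=\sum_k(w_j)_kx_{t+k}$ for $0\le t\le n$. The two vectors in (8) are $(y_0,\dots,y_{n-1})$ and $(y_1,\dots,y_n)$.

If $j\in I$, then $y_{t+1}-z_jy_t=(Hw)_t$. Therefore $y_t=z_j^ty_0+e_t$ with $|e_t|\le\sqrt n\|Hw\|$. Pairing with the coefficients of $Y$ gives
$$|Y(z_j)y_0|\le\Big|\sum_k(Yw_j)_kx_k\Big|+(n+1)\|Y\|\|Hw\|\le n^C(1+\|Hw\|),$$
because $\|Yw_j\|\le2n^4$.

If $j\notin I$, then $y_t-\bar z_jy_{t+1}=(Hw)_t$, so $y_t=\bar z_j^{\,n-t}y_n+e_t$ with the same bound on $e_t$. Pair instead with the coefficients $\overline{Y_{n-t}}$. They define a polynomial with the same modulus as $Y$ on $\mathbb T$, and we obtain the same bound for $|Y(z_j)y_n|$.

Finally, $|Y'/Y|\le n/(1-|z|)$ in the disc, so $V(z_j)=V(z_j^\circ)+O(1)$. Together with (7), this proves (8).

Now round the $z_j$ one at a time, at mesh
$$\delta_j=n^{-C_0-7}e^{-V(z_j^\circ)/2}.$$
By (7) we may enlarge $C_0$ so that $\delta_j\le n^{-7}$, and then all intermediate polynomials are close. Each rounding adds to $w$ a multiple of $w_j$ or $zw_j$, with coefficient of modulus at most $2\delta_j$. By (8), it multiplies $1+\|Hw\|$ by at most $1+2n^{-7}$. The final polynomial $v'$ thus satisfies $\|Hv'\|\le5n^2$.

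Within the class, the rounded $z_j$ takes at most $n^Ce^{V(z_j^\circ)}$ values. When $\beta=1$, the polynomial $Y$ is real, so $V(\bar z)=V(z)$ and $v'$ is real. In that case a conjugate pair needs only one choice, and a real parameter takes at most $n^Ce^{V(z_j^\circ)/2}$ values. In both cases, by (5), the number of possible $v'$ is at most
$$\exp\Big\{\frac\beta2\Big(q\int V-2\mathcal E(V,u)\Big)+O(n\log n)\Big\}.$$

**Step 4: one direction.** For fixed $v'$, the rows of the linear map $x\mapsto H(x)v'$ have Gram determinant $D_n(|v'|^2)\ge4^{-n}D_n(e^u)$. Split $x$ into its components in the kernel of this map and in the orthogonal complement. This shows that $\{\|x\|\le n^2,\ \|H(x)v'\|\le5n^2\}$ has volume at most $e^{O(n\log n)}D_n(e^u)^{-\beta/2}$.

By (A3) and Step 3, the class contributes volume at most
$$\exp\Big\{-\frac\beta2\Big(m\int V+\mathcal E(V)+2\mathcal E(V,u)\Big)+O(n\log n)\Big\}.\tag{9}$$

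**Step 5: the cross term.** We have $-C\log n\le u\le CL$. Applying (5) with $u$ in place of $V$ gives $\mathcal E(u)\le CnL$. By (A3) and (7),
$$\mathcal E(V)=\log D_n(e^u)-n\int V\le CnL.$$
Hence $\mathcal E(u-V)\le CnL$.

For $t\in(0,1)$ let $V_t=V+t(u-V)$. By (7), $u\le V_t+\log(2n)$ and $V_t\le V+\log(2n)$. So (A3), monotonicity of $D_n$ and (A2) give
$$n\int V+\mathcal E(V)=\log D_n(e^u)\le n\int V+\mathcal E(V_t)+2n\log(2n).$$
Now expand
$$\mathcal E(V_t)=\mathcal E(V)+2t\{\mathcal E(V,u)-\mathcal E(V)\}+t^2\mathcal E(u-V),$$
and take $t=L^{-1/2}$. We obtain
$$\mathcal E(V,u)\ge\mathcal E(V)-O(n\sqrt L\log n)=\mathcal E(V)-o(L^2).$$

The bracket in (9) is therefore at least $m\int V+3\mathcal E(V)-o(L^2)$. By (7) and $\|Yv^\circ\|=1$, Lemma A.1 applies with $W=V$, the polynomial $v^\circ$ and $\vartheta=3$. Summing over the classes proves part (a). ∎

### Part (b)

Write $\omega_k=e^{2\pi ik/n}$. On the event there is $v$ with $\|v\|^2=e^L$ and $\|Hv\|\le1$. By (3),
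$$|d_k|^2\le2n^2e^{-W_k},\qquad W_k=\lfloor\log(1+|v(\omega_k)|^2)\rfloor.$$
There are $e^{O(n\log n)}$ possible integer vectors $(W_k)$. For each, these inequalities have probability at most $\exp\{-\frac\beta2\sum_kW_k+O(n\log n)\}$. When $\beta=1$, this uses that a conjugate pair must satisfy the stronger of its two constraints.

It remains to show that
$$\sum_k\log(1+|v(\omega_k)|^2)\ge(1-o(1))L^2/\kappa_2(c').\tag{10}$$
By the Fejér–Riesz theorem, $1+|v|^2=\mu^2\prod_{j=1}^q|1-\bar z_jz|^2$ on $\mathbb T$, with $|z_j|<1$. The left side of (10) then equals $n\log\mu^2+\sum_j\log|1-z_j^n|^2$.

Let $r=1-1/n$ and define the harmonic function
$$W(z)=\log\mu^2+\sum_j\log|1-r\bar z_jz|^2.$$
We use the inequality $|1-ta|^2\ge t|1-a|^2$, valid for $|a|\le1$ and $0\le t\le1$. It gives $e^W\ge(1+|v|^2)/e$ on $\mathbb T$, so $W\ge-1$ in the disc.

We claim that
$$(1-|z_j|)^2\ge e^{-3}n^{-2}e^{-W(rz_j)}.$$
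This is clear if $|z_j|<r$. Otherwise put $\zeta=z_j/|z_j|$. Apply the inequality with $t=r^2|z_j|$ to the factors $i\ne j$, and bound the $j$th factor below by $n^{-2}$. This gives
$$e^{W(rz_j)}\ge e^{-3}n^{-2}\mu^2\prod_{i\ne j}|1-\bar z_i\zeta|^2=e^{-3}n^{-2}\frac{1+|v(\zeta)|^2}{(1-|z_j|)^2},$$
which proves the claim.

Since $|1-z_j^n|\ge1-|z_j|$, the left side of (10) is at least
$$n\int W-\sum_jW(rz_j)-O(n\log n)=m\int W+2\mathcal E(W)-O(n\log n),$$
where we used (5). Lemma A.1 with $\vartheta=2$ gives (10). ∎

## Appendix C. Proof of Lemma 4.2

Take $\vartheta=3$ for part (a) and $\vartheta=2$ for part (b). Let $\kappa=\kappa_\vartheta(q/n)$ and $s=2L/\kappa$.

### The extremal profile

Write $y=|\sin(\theta/2)|$. For $\alpha\in(0,1)$, the arc $\{y\ge\alpha\}$ has capacity $\sqrt{1-\alpha^2}$, and its equilibrium probability density with respect to $d\theta/2\pi$ is
$$\nu_\alpha=y(y^2-\alpha^2)^{-1/2}\,\mathbf 1\{y>\alpha\}.$$
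Its potential on $\mathbb T$ is
$$\int\log|e^{i\theta}-e^{i\theta'}|^2\nu_\alpha(\theta')=g_\alpha(\theta)-h(\alpha),$$
where
$$h(\alpha)=-\log(1-\alpha^2),\qquad g_\alpha=2\operatorname{arcosh}\sqrt{\frac{1-y^2}{1-\alpha^2}}\ \mathbf 1\{y<\alpha\}.$$
These are the classical formulas for a circular arc; see [12] and [15, Part 2]. They imply $\int g_\alpha=h(\alpha)$ and $g_\alpha(0)=\log\frac{1+\alpha}{1-\alpha}$.

Define
$$\rho=\frac1\vartheta\int_m^{m+\vartheta q}\nu_{s/\xi}\,d\xi,\qquad U=\frac1\vartheta\int_m^{m+\vartheta q}g_{s/\xi}\,d\xi,\qquad\bar U=\int U.$$
Then $\rho$ has mass $q$ and potential $U-\bar U$. The function $U\ge0$ is continuous, even and decreasing in $|\theta|\le\pi$. Moreover $L\le U(0)\le CL$, because $g_\alpha(0)\ge2\alpha$ and $s=o(m)$.

With $\tau=s/y$, direct integration gives
$$\rho=\frac1\vartheta\Big[\sqrt{(\xi^2-\tau^2)_+}\Big]_{\xi=m}^{m+\vartheta q}\le\sqrt{q(2m+\vartheta q)/\vartheta}\le(1-\delta_0)n\tag{11}$$
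for some $\delta_0>0$. Indeed, the square root is $\sqrt{qn}$ for $\vartheta=2$ and $\sqrt{q(2n+q)/3}$ for $\vartheta=3$.

Since $\hat U_k=-\hat\rho_k/|k|$ for $k\ne0$, we have $\int(U-\bar U)\rho=-2\mathcal E(U)$. If $\xi\le\xi'$, then $g_{s/\xi'}$ vanishes on the support of $\nu_{s/\xi}$. So the mutual energy of the two arc measures is $-h(s/\xi')$. It follows that
$$\mathcal E(U)=\frac1{\vartheta^2}\int_m^{m+\vartheta q}(\xi-m)h(s/\xi)\,d\xi,$$
and hence
$$m\bar U+\vartheta\mathcal E(U)=\frac1\vartheta\int_m^{m+\vartheta q}\xi\,h(s/\xi)\,d\xi=(1+o(1))\frac{L^2}\kappa.\tag{12}$$

### Discretization

Choose $\theta_1,\dots,\theta_q$ by $\int_0^{\theta_j}\rho\,d\theta/2\pi=j-\frac12$. By (11), they are separated by at least $2\pi/((1-\delta_0)n)$ on the circle. They are also at distance at least $2s/(m+\vartheta q)\gg1/n$ from $0$. For part (b), move each $\theta_j$ to the nearest multiple of $2\pi/n$. The points remain distinct.

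In both cases their counting function differs from the distribution function of $\rho$ by $O(1)$. Integration by parts gives
$$\Big|\sum_jf(\theta_j)-\int f\rho\Big|\le C\operatorname{Var}(f)$$
for any $f$ of total variation $\operatorname{Var}(f)$. Taking $f=U$,
$$\sum_jU(\theta_j)=q\bar U-2\mathcal E(U)+O(L).\tag{13}$$

Next take $f(\theta')=2\log\max\{|e^{i\theta}-e^{i\theta'}|,n^{-2}\}$. Its variation is $O(\log n)$, and by (11) the truncation changes $\int f\rho$ by $O(1/n)$. So whenever $|z_j-e^{i\theta_j}|\le n^{-4}$ for all $j$, the polynomial $v=\prod_j(z-z_j)$ satisfies
$$\log|v|^2\le U-\bar U+O(\log n)\ \text{ on }\mathbb T,\qquad\log|v(1)|^2=U(0)-\bar U+O(\log n).\tag{14}$$

The same estimate at $\theta=\theta_i$ gives $\sum_{j\ne i}\log|z_i-z_j|^2=U(\theta_i)-\bar U+O(\log n)$. Sum over $i$ and use (13). With $\Delta=\prod_{i<j}(z_i-z_j)$, we obtain
$$\log|\Delta|^2=-\mathcal E(U)+O(n\log n).\tag{15}$$

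Put $\varepsilon^2=e^{-\bar U}$. By (14), any such $v$ with $\|Hv\|\le n^C\varepsilon$ is a witness.

### Part (a)

Let $\mathcal V$ be the set of these monic polynomials, viewed as a subset of $\mathbb C^q$. Let $\mathcal A$ be the set of $x$ in the unit ball with $\|H(x)v\|\le\varepsilon$ for some $v\in\mathcal V$. We bound the volume of $\mathcal A$ from below.

Let $G(x)$ be the Gram determinant of the first $q$ columns of $H(x)$. If $G(x)>0$, the monic $v$ of degree $q$ with $\|H(x)v\|\le\varepsilon$ form an ellipsoid of volume at most $C\varepsilon^{2q}/G(x)$. Fubini's theorem therefore gives
$$\operatorname{vol}(\mathcal A)\ge\frac1{C\varepsilon^{2q}}\int_{\mathcal V}\int_{K_v}G(x)\,dx\,dv,\qquad K_v=\{x:\|x\|^2+\varepsilon^{-2}\|H(x)v\|^2\le1\}.\tag{16}$$
By (14) and (A2),
$$\operatorname{vol}(K_v)=\frac{e^{-O(n\log n)}}{D_n(1+\varepsilon^{-2}|v|^2)}\ge\exp\{-n\bar U-\mathcal E(U)-O(n\log n)\}.$$

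The vector $x^0_t=n^{-2}\sum_jz_j^t$ satisfies $H(x^0)v=0$ and $\|x^0\|\le\frac12$. Thus $x^0+\frac12K_v\subset K_v$. By the Cauchy–Binet formula, $G$ is a sum of squared moduli of holomorphic polynomials. The sub-mean-value inequality then gives
$$\int_{K_v}G(x)\,dx\ge G(x^0)\operatorname{vol}(\tfrac12K_v).$$

Factoring the Hankel matrix of $x^0$ into Vandermonde matrices yields
$$G(x^0)=n^{-4q}|\Delta|^2\det(Z^*Z),\qquad Z=(z_j^t)_{0\le t<n,\ 1\le j\le q}.$$
For nodes on $\mathbb T$ with angular separation at least $2\pi\varrho$, it is known that $\sigma_{\min}(Z)^2\ge n-1-1/\varrho$ [8]. For the nodes $e^{i\theta_j}$ this bound is at least $\delta_0n-1$. Moving the nodes by $n^{-4}$ changes $Z$ by $O(n^{-2})$ in norm, so $\det(Z^*Z)\ge1$.

Finally, the map from $(z_j)$ to $v$ is injective on our product of disjoint discs, and has real Jacobian $|\Delta|^2$. The product of discs has volume $e^{-O(n\log n)}$. Inserting these estimates and (15) into (16),
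$$\log\operatorname{vol}(\mathcal A)\ge q\bar U-2\mathcal E(U)-n\bar U-\mathcal E(U)-O(n\log n).$$
By (12), the right side is $-(1+o(1))L^2/\kappa$. The lower bound on the density completes the proof. ∎

### Part (b)

Take $z_j=e^{i\theta_j}$, which are $n$th roots of unity. Require $|d_k|^2\le e^{-U(2\pi k/n)}$ at every $n$th root of unity that is not one of the $z_j$. By (3) and (14), this implies $\|Hv\|\le n^C\varepsilon$, so $v$ is a witness.

Since $\sum_kU(2\pi k/n)=n\bar U+O(L)$, equation (13) shows that this event has probability at least
$$\exp\Big\{-\sum_kU(2\pi k/n)+\sum_jU(\theta_j)-O(n)\Big\}=\exp\{-m\bar U-2\mathcal E(U)-O(n)\}.$$
Now apply (12). ∎

## Appendix D. Proof of Lemmas 4.3 and 4.4

### Proof of Lemma 4.3

Let $R=\lfloor\eta N\rfloor$, and let $\phi(j)=\mathbb Ee^{2\pi ijS}$, where $S$ is a sum of $R$ independent uniform variables on $[0,\eta/R]$. Then $\phi(0)=1$ and $|\phi(j)|\le\min\{1,(R/(\pi\eta|j|))^R\}$. For large $N$,
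$$\sum_{|j|>N}|\phi(j)|\le e^{-\eta N},\qquad\sum_j|\phi(j)|\le M.$$

Fix $k_0$. For a periodic function $f$ on $\mathbb Z$ and $K\in\{M,Q\}$, define
$$(\Pi_Kf)(k)=\sum_{j\equiv k\ (\mathrm{mod}\ K)}\phi(j-k_0)f(j).$$
The density of $S$ is continuous and supported in $[0,\eta]$. By Poisson summation, $\Pi_K$ therefore maps both $\mathcal S_M(a')$ and $\mathcal S_Q(a')$ into $\mathcal S_K(a'+\eta)$ whenever $a'+\eta<1$. This is also trivially true for $a'=\infty$.

Let $f$ be $Q$-periodic, let $G$ be $M$-periodic, and let $J\supset[k_0-N,k_0+N]$. Unfold both sums below to $\mathbb Z$, and use that $d=d^J$ on $J$. This gives
$$\Big|\sum_{k\in\mathbb Z_Q}d_kf(k)\,\Pi_QG(k)-\sum_{k\in\mathbb Z_M}d^J_k\,\Pi_Mf(k)\,G(k)\Big|\le2d_*\|G\|\,t_f(k_0),\tag{17}$$
where $t_f(k_0)=\sum_{|j|>N}|\phi(j)||f(k_0+j)|$.

(a) Let $f$ be a unit minimizer for $\sigma=\sigma_Q(d;a,b)$. There is $r\in\ell^2(\mathbb Z_Q)$ with $\|r\|=\sigma$ such that $\sum_kd_kf(k)g(k)=\sum_kr(k)g(k)$ for all $g\in\mathcal S_Q(b)$.

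For each $k_0$, the function $\Pi_Mf$ lies in $\mathcal S_M(a+\eta)$, and $\|\Pi_Mf\|\ge|f(k_0)|-t_f(k_0)$. Test it against a maximizing unit vector $G\in\mathcal S_M(b-\eta)$. Since $\Pi_QG\in\mathcal S_Q(b)$, inequality (17) gives
$$\sigma_0|f(k_0)|\le\sum_j|\phi(j)||r(k_0+j)|+(2d_*+1)t_f(k_0).$$
Take $\ell^2$ norms over $k_0\in\mathbb Z_Q$. Young's inequality yields $\sigma_0\le M\sigma+(2d_*+1)e^{-\eta N}$.

(b) The function $\Pi_QF$ lies in $\mathcal S_Q(a)$, and $|\Pi_QF(k_0)|\ge1-Ae^{-\eta N}\ge\frac12$. For a unit vector $g\in\mathcal S_Q(b)$ we have $\Pi_Mg\in\mathcal S_M(b+\eta)$ and $\|\Pi_Mg\|\le M$. Apply (17) with $g$ and $F$ in place of $f$ and $G$ to get
$$\Big|\sum_kd_k\,\Pi_QF(k)\,g(k)\Big|\le M\varepsilon+2d_*Ae^{-\eta N}.$$
Dividing by $\|\Pi_QF\|\ge\frac12$ proves the claim. ∎

### Proof of Lemma 4.4

We use the expansion in innovations from [17], with the smoothing and replacement method of [4]. Write the design matrix divided by $\sqrt T$ as $\mathbf X=\sum_j\epsilon_jB_j$.

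For the Toeplitz design, each $B_j$ is a Toeplitz matrix. Bounding its norm by the sum of its diagonals gives
$$\|B_j\|\le T^{-1/2}\sum_t|\psi_{t-j}|,$$
where $t$ runs over the $T+p-1$ observation times and $\psi_j=0$ for $j<0$. Therefore
$$\sum_j\|B_j\|<\infty,\qquad\sum_j\|B_j\|^\gamma\le CT^{1-\gamma/2}.\tag{18}$$
For the circulant design there are $T$ matrices $B_j$, each of norm $T^{-1/2}$, so (18) holds again.

Set $\delta=\exp(-2\ell\sqrt{\log T})$ and $r=\lceil\log T\rceil$. For a real $T\times p$ matrix $A$ define
$$\Phi(A)=r^{-1}\log\operatorname{tr}(\delta I+A^\top A)^{-r}.$$
Since $p\le T$, we have $|\Phi(A)+\log(\delta+\lambda_{\min}(A^\top A))|\le1$. By the choice of $\delta$, the convergence in the lemma is equivalent to $\Phi(\mathbf X)/\sqrt{\log T}\to\ell$ in probability.

Fix real matrices $A$ and $B\ne0$. Put $S=\delta I+A^\top A$ and $b=\|B\|/\sqrt\delta$. For complex $t$ with $|t|\le1/(20rb)$,
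$$\big(\delta I+(A+tB)^\top(A+tB)\big)^{-1}=S^{-1/2}(I+E)S^{-1/2},\qquad\|E\|\le1/(4r).$$
By Hölder's inequality for Schatten norms, the trace of the $r$th power of this matrix differs from $\operatorname{tr}S^{-r}$ by at most $(e^{1/4}-1)\operatorname{tr}S^{-r}$. So $\Phi(A+tB)-\Phi(A)$ extends analytically to this disc and is bounded there by $1$. Cauchy's estimates bound its derivatives of order $k\le3$ at $t=0$ by $C(rb)^k$, uniformly in $A$.

Let $\chi$ be a smooth compactly supported function, and set $\Psi=\chi(\Phi/\sqrt{\log T})$. The remainder in the second-order Taylor expansion of $t\mapsto\Psi(A+tB)$ is at most
$$C\min\{(rb|t|)^2,(rb|t|)^3\}\le C(rb|t|)^\gamma.$$

Truncate the expansion of $\mathbf X$ to $|j|\le K$, and replace these innovations by standard Gaussians one at a time. The first two moments match, so by (18) the total change in $\mathbb E\Psi$ is at most
$$Cr^\gamma\delta^{-\gamma/2}T^{1-\gamma/2}=T^{1-\gamma/2+o(1)},$$
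uniformly in $K$.

By (18), the discarded terms tend to zero in expected operator norm as $K\to\infty$. Since $\Psi$ is bounded and continuous, the same bound holds without truncation. It tends to zero because $\gamma>2$. Taking $\chi$ with $0\le\chi\le1$, $\chi(\ell)=1$ and arbitrarily small support proves the lemma. ∎
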